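\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\pd}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title[Slice sampling by spherical means]{On slice sampling for random algebraic hypersurfaces: a proof by spherical means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\RP^n$ be the zero set of a random polynomial $f$ of degree $d$, drawn from a coherent family of orthogonally invariant Gaussian ensembles. Fyodorov, Lerario and Lundberg proved that the expected number of components $\EE b_0(X)$ is comparable to $[\EE b_0(X\cap\RP^1)]^n$. We give a short, self-contained proof of their theorem under the same hypotheses.

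The lower bound rests on two Gaussian variables: the value of $f$ at a point and its mean over a small sphere around that point. They are independent of the non-radial part of $f$, and their covariance matrix has an invertible limit. The non-radial part is controlled by extending $f$ harmonically off the sphere, and the upper bound is a count of critical points. No barrier function, random matrix or limiting random field has to be constructed.
\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, all smooth projective hypersurfaces of a given degree and dimension are diffeomorphic. Over the reals even the number of components varies: a smooth plane curve of even degree $d$ can be empty, and it can have $\frac{(d-1)(d-2)}{2}+1$ ovals. The probabilistic version of Hilbert's Sixteenth Problem, proposed by P.~Sarnak \cite{Sarnak}, asks what happens on average. Its first question is:
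\begin{center}
\emph{At what rate does $\EE b_0(X)$ grow with the degree of $X\subset\RP^n$?}
\end{center}

The rate depends on the model. It is $d^n$ for the real Fubini--Study ensemble \cite{LL} and $d^{n/2}$ for the Kostlan ensemble \cite{GW1,GW2}. Y.~V.~Fyodorov, A.~Lerario and E.~Lundberg \cite{FLL} showed that both rates are instances of one law, which we now recall.

Call an integer $\ell$ \emph{admissible} if $0\le \ell\le d$ and $d-\ell$ is even. Sums over $\ell$ will run over these values. Let $\{Y_\ell^j\}_j$ be an $L^2(S^n)$-orthonormal basis of the spherical harmonics of degree $\ell$. An \emph{invariant ensemble} is a random homogeneous polynomial of degree $d$ in $n+1$ variables which is given on the unit sphere by
\begin{equation}\label{random}
f(x)=\sum_{\ell}p_d(\ell)\sum_j \xi_\ell^j\,Y_\ell^j(x),\qquad p_d(\ell)\ge0,\qquad \sum_\ell p_d(\ell)=1,
\end{equation}
where the $\xi_\ell^j$ are independent standard Gaussians. Up to a constant factor, every nonzero centered Gaussian polynomial with $O(n+1)$-invariant law has this form \cite{Kostlan}.

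Extend $p_d$ to a step function on $[0,\infty)$: a point of $[0,d]$ receives the weight of a nearest admissible integer, and $p_d=0$ on $(d,\infty)$. A family of ensembles, one for each $d\ge1$, is \emph{coherent} if there are $0<\lambda\le1$, $K>0$ and a function $\psi$, not almost everywhere zero, such that
\begin{equation}\label{coherence}
P_d(t):=d^\lambda p_d(d^\lambda t)\longrightarrow\psi(t)\quad\text{pointwise},\qquad P_d(t)\le Ke^{-t^2/K}.
\end{equation}
The purpose of this paper is to give a simpler proof of the following result, which is \cite[Theorem 1]{FLL}.

\begin{thm}[Slice sampling]\label{main}
Fix $n$ and a coherent family of ensembles, and let $X=\{f=0\}\subset\RP^n$. There are constants $c,C>0$ such that, for all $d\ge1$,
\[
c\,\big[\EE b_0(X\cap\RP^1)\big]^n\le \EE b_0(X)\le C\,\big[\EE b_0(X\cap\RP^1)\big]^n .
\]
\end{thm}

As in \cite{FLL}, the constants depend on $n$ and on the family, and the proof identifies both orders of growth:
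\begin{equation}\label{ord}
\EE b_0(X)=\Theta(d^{\lambda n}),\qquad \EE b_0(X\cap\RP^1)=\Theta(d^\lambda).
\end{equation}

\subsection{Comments on the proof}
The main task is the lower bound. It is enough to show that, with probability bounded away from zero, $f$ is positive at the center of a disk $D$ of radius $d^{-\lambda}$ and negative on $\pd D$.

Let $a$ be the value of $f$ at the center and $b$ its mean over $\pd D$. By symmetry, the pair $(a,b)$ is independent of the function $f-b$ on $\pd D$. Averaging over $\pd D$ acts differently on different frequencies, and a coherent family does not concentrate on one frequency. Hence $(a,b)$ converges to a nondegenerate Gaussian vector in the plane, and it has a definite chance of satisfying $a>0$ and $b<-M$, for any fixed $M$.

It remains to bound $f$ on $\pd D$. For this we use the harmonic polynomial on $\RR^{n+1}$ that agrees with $f$ on $S^n$. The mean value property then treats all frequencies at once.

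For the upper bound we count all critical points of $f|_{S^n}$ with the Kac--Rice formula. Apart from this formula, we use only textbook facts on spherical harmonics, transversality and separation, which are stated where they are needed.

\subsection{Structure of the paper}
Section~\ref{sec:random} fixes the notation and contains the one lemma in which coherence is used. The upper and lower bounds occupy Sections~\ref{sec:upper} and~\ref{sec:lower}, and Theorem~\ref{main} is deduced in Section~\ref{sec:slice}. The last two sections, a comparison with earlier proofs and some examples, are not needed for the argument.

\subsection{Notes}
The idea of trapping components in disjoint small disks is due to F.~Nazarov and M.~Sodin \cite[Section 3]{NS09}, who treated random spherical harmonics on $S^2$. They force the required signs with a \emph{barrier}, an explicit function that is large at the center of the disk and very negative on its boundary. Barriers also underlie the lower bounds in \cite{LL,GW2,FLL} and the recent work of T.~Bayraktar and A.~U.~\"O.~Ki\c{s}isel \cite{BK}.

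The closest precedents for Section~\ref{sec:lower} are \cite{NS09} and the note of M.~Ingremeau and A.~Rivera \cite{IR}, which separates the radial part of the random plane wave from the rest and averages over circles. In both papers there is one frequency, so $b$ is a multiple of $a$, and the radius is chosen to make the factor negative. We use the same separation in the opposite situation, where $a$ and $b$ are far from proportional and no choice of radius is needed.

Mean value inequalities are used to bound local maxima in \cite{NS09,GW2}, and passing from eigenfunctions to harmonic functions of one more variable is a classical device. The upper bound is a standard computation (compare \cite{Nicolaescu}). The possibility of counting all critical points is mentioned in \cite[Section 1.1]{FLL}, where minima are counted instead in order to get sharp information as $n\to\infty$. We do not reprove that information \cite[Theorem 2]{FLL}. The formula for the number of zeros on a line is classical \cite{EK,Kostlan}.

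\section{Random invariant polynomials}\label{sec:random}

\subsection{Notation and standard facts}
Theorem~\ref{main} is trivial for $n=1$, so we assume $n\ge2$. We put
\[
r=d^{-\lambda}\in(0,1],\qquad e_0=(1,0,\dots,0)\in S^n,
\]
and write $O(n)$ for the stabilizer of $e_0$ in $O(n+1)$. The symbols $\nabla$, $\nabla^2$ and $\Delta$ refer to the round sphere. The notations $O(\cdot)$ and $\Theta(\cdot)$ refer to $d\to\infty$.

Let $H_\ell$ be the space of real harmonic homogeneous polynomials of degree $\ell$ on $\RR^{n+1}$, with the scalar product of $L^2(S^n)$, and let $N_\ell=\dim H_\ell$. We regard each $Y_\ell^j$ as an element of $H_\ell$. We recall three facts \cite[Chapter IV]{SW}.
\begin{itemize}
\item[(H1)] $N_\ell\sim 2\ell^{n-1}/(n-1)!$ as $\ell\to\infty$, and $\sum_jY_\ell^j(x)^2=N_\ell/|S^n|$ on $S^n$.
\item[(H2)] Every $h\in H_\ell$ satisfies $\Delta h=-\ell(\ell+n-1)h$ on $S^n$.
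\item[(H3)] The $O(n)$-invariant elements of $H_\ell$ are the multiples of one polynomial $Z_\ell$, with $Z_\ell(e_0)=1$.
\end{itemize}

We also use the \emph{Kac--Rice formula} in the following form. Let $\Sigma$ be a closed Riemannian manifold of dimension $m$. Let $\sigma$ be a finite linear combination, with independent standard Gaussian coefficients, of smooth sections of a Euclidean vector bundle of rank $m$ over $\Sigma$. If $\sigma(x)$ has a density $\rho_x$ for every $x$, then
\begin{equation}\label{KR}
\EE\#\{\sigma=0\}=\int_\Sigma\rho_x(0)\,\EE\big\{|\det D\sigma(x)|\ \big|\ \sigma(x)=0\big\}\,dx .
\end{equation}
This is \cite[Theorem 6.2]{AW} read in charts. The zeros are almost surely nondegenerate, as required there, by the parametric transversality theorem.

\subsection{Covariance structure}
Multiplying $f$ by a constant does not change $X$, so we may rewrite \eqref{random} on $S^n$ as
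\begin{equation}\label{normalized}
f=\sum_\ell\sqrt{w_\ell}\,f_\ell,\qquad
f_\ell=\sqrt{\frac{|S^n|}{N_\ell}}\sum_j\xi_\ell^jY_\ell^j,\qquad
w_\ell=\frac{N_\ell\,p_d(\ell)^2}{\sum_kN_k\,p_d(k)^2}.
\end{equation}
The $f_\ell$ are independent, and each is a multiple of a standard Gaussian vector in $H_\ell$. In particular their laws are $O(n+1)$-invariant. By (H1), each $f_\ell(x)$ with $x\in S^n$ has variance one, and so does $f(x)$. We denote averages with respect to the weights $w_\ell$ by
\[
\avg{\phi(\ell)}=\sum_\ell w_\ell\,\phi(\ell),\qquad\text{and we set}\qquad \delta^2=\frac{\avg{\ell(\ell+n-1)}}{n},\quad\delta\ge0.
\]

\begin{lemma}\label{lemma:gradient}
The gradient $\nabla f(e_0)$ has covariance $\delta^2I$ and is independent of the pair $(f(e_0),\nabla^2f(e_0))$.
\end{lemma}

\begin{proof}
The isometry $(x_0,\hat x)\mapsto(x_0,-\hat x)$ preserves the law of $f$. At $e_0$ it reverses the gradient and fixes the value and the Hessian. These jointly Gaussian variables are therefore uncorrelated, hence independent. By $O(n)$-invariance the covariance of the gradient is scalar. To find its trace, apply $\Delta$ to the identity $\EE f^2=1$ and use (H2):
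\[
\EE\|\nabla f\|^2=-\EE\{f\Delta f\}=\avg{\ell(\ell+n-1)}.\qedhere
\]
\end{proof}

\subsection{Coherent families}
Let $\nu$ be the probability measure on $(0,\infty)$ with density proportional to $t^{n-1}\psi(t)^2$. The next lemma, a variant of the rescaling lemma of \cite{FLL}, says that $\nu$ is the limiting distribution of $r\ell$.

\begin{lemma}\label{lemma:rescaling}
Suppose that $|\phi_d(\ell)|\le Le^{Lr\ell}$ for some constant $L$, and that $\phi_d(\ell_d)\to\phi(t)$ whenever $r\ell_d\to t>0$. Then $\avg{\phi_d(\ell)}\to\int\phi\,d\nu$ as $d\to\infty$.
\end{lemma}

\begin{proof}
For $0<t<rd$ let $\ell_d(t)$ be an admissible integer nearest to $t/r$, so that $|r\ell_d(t)-t|\le r$. Each value is taken on an interval of length $2r$, except that for the values $0$ and $d$ the length is $r$. Put $\kappa_d(t)=1$ in these two cases and $\kappa_d(t)=\frac12$ otherwise. Then
\[
r^{n-2}\sum_\ell N_\ell\,p_d(\ell)^2\phi_d(\ell)=\int_0^{rd}\kappa_d(t)\,P_d(t)^2\,r^{n-1}N_{\ell_d(t)}\,\phi_d(\ell_d(t))\,dt .
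\]
Extend the integrand by zero. By (H1) and \eqref{coherence} it converges almost everywhere to $t^{n-1}\psi(t)^2\phi(t)/(n-1)!$, and it is dominated by a constant times $(2+t)^{n-1}e^{Lt-2t^2/K}$. Apply dominated convergence, and divide by the same limit for $\phi_d=1$.
\end{proof}

Since $\int t^2d\nu>0$, the lemma gives in particular
\begin{equation}\label{moments}
\delta=\Theta(d^\lambda),\qquad \avg{\ell^4}=O(d^{4\lambda}),\qquad \avg{e^{4r\ell}}=O(1).
\end{equation}

\section{Upper bounds and critical points}\label{sec:upper}

\begin{thm}[The upper bound]\label{thm:upper}
There is a constant $C_n$ such that every invariant ensemble with $\delta>0$ satisfies
\[
\EE b_0(X)\le C_n\,\delta^{-n}\avg{\ell^4}^{n/2}.
\]
In particular $\EE b_0(X)=O(d^{\lambda n})$ for a coherent family.
\end{thm}

\begin{proof}
Since $f(x)$ has positive variance at each point, parametric transversality shows that $0$ is almost surely a regular value of $f|_{S^n}$. By the Jordan--Brouwer theorem, the zero set $\overline X\subset S^n$ then cuts the sphere into $b_0(\overline X)+1$ regions. Each region contains a local maximum of $|f|$, and $b_0(X)\le b_0(\overline X)$. So $b_0(X)$ is at most the number of zeros of $\nabla f$. By \eqref{KR}, invariance and Lemma~\ref{lemma:gradient},
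\begin{equation}\label{crit}
\EE b_0(X)\le |S^n|\,(2\pi\delta^2)^{-n/2}\,\EE|\det\nabla^2f(e_0)| .
\end{equation}

Let $v$ be a unit tangent vector at $e_0$ and let $\gamma(s)=e_0\cos s+v\sin s$. The function $T=f_\ell\circ\gamma$ is a trigonometric polynomial of degree at most $\ell$, so $\int(T'')^2\le\ell^4\int T^2$ by Parseval's identity. The law of $T$ is invariant under translations, so taking expectations gives $\EE T''(0)^2\le\ell^4$. Hence $\nabla^2f(e_0)(v,v)=(f\circ\gamma)''(0)$ has variance at most $\avg{\ell^4}$. By polarization, the same bound holds for each entry of the Hessian in an orthonormal basis. Expanding the determinant and using H\"older's inequality, we get
\[
\EE|\det\nabla^2f(e_0)|\le n!\;\EE|\xi|^n\;\avg{\ell^4}^{n/2},
\]
where $\xi$ is a standard Gaussian. Insert this in \eqref{crit}. The last assertion follows from \eqref{moments}.
\end{proof}

\section{Lower bounds using spherical means}\label{sec:lower}

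\begin{thm}[The lower bound]\label{thm:lower}
For a coherent family there is $c>0$ such that $\EE b_0(X)\ge c\,d^{\lambda n}$ for all large $d$.
\end{thm}

Let $D\subset S^n$ be the geodesic disk with center $e_0$ and radius $r$. Define
\[
a=f(e_0),\qquad b=\text{the mean of $f$ over $\pd D$},\qquad g=(f-b)|_{\pd D}.
\]
The theorem will follow from two lemmas.

\begin{lemma}\label{lemma:pair}
The pair $(a,b)$ is independent of $g$. As $d\to\infty$, it converges in law to a nondegenerate Gaussian vector in $\RR^2$.
\end{lemma}

\begin{lemma}\label{lemma:max}
$\displaystyle \EE\max_{\pd D}f^2\le 2^{n+1}\avg{e^{4r\ell}}$.
\end{lemma}

\subsection{Proof of Lemma \ref{lemma:pair}}
Let $A$ be the operator of averaging over $O(n)$. It preserves the value at $e_0$, and on $\pd D$ it replaces a function by its mean. Thus $(a,b)$ is determined by $Af$, and $g$ is the restriction of $f-Af$. On each $H_\ell$ the operator $A$ is an orthogonal projection, so $Af_\ell$ and $f_\ell-Af_\ell$ are independent. This proves the first assertion.

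By (H3), $Ah=h(e_0)Z_\ell$ for all $h\in H_\ell$. If $z_d(\ell)$ denotes the constant value of $Z_\ell$ on $\pd D$, it follows that
\[
a=\sum_\ell\sqrt{w_\ell}\,f_\ell(e_0),\qquad b=\sum_\ell\sqrt{w_\ell}\,z_d(\ell)f_\ell(e_0).
\]
Here the $f_\ell(e_0)$ are independent standard Gaussians. Taking $h=\operatorname{Re}(x_0+ix_1)^\ell$ gives Laplace's formula
\[
z_d(\ell)=\operatorname{Re}\int_{S^{n-1}}(\cos r+i\omega_1\sin r)^\ell\,d\omega,
\]
where $d\omega$ is the uniform probability measure. So $|z_d(\ell)|\le1$. Moreover, since $\cos r+i\omega_1\sin r=1+ir\omega_1+O(r^2)$,
\[
z_d(\ell_d)\longrightarrow z(t):=\int_{S^{n-1}}\cos(t\omega_1)\,d\omega\qquad\text{whenever } r\ell_d\to t .
\]
By Lemma~\ref{lemma:rescaling}, the covariance matrix of $(a,b)$ converges:
\[
\begin{pmatrix}1&\avg{z_d(\ell)}\\ \avg{z_d(\ell)}&\avg{z_d(\ell)^2}\end{pmatrix}
\longrightarrow
\begin{pmatrix}1&\int z\,d\nu\\ \int z\,d\nu&\int z^2\,d\nu\end{pmatrix}.
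\]
The determinant of the limit is the variance of $z$ with respect to $\nu$. The function $z$ is entire and not constant, as $z''(0)=-1/n$, so its level sets are countable. Since $\nu$ has a density, the variance is positive.\qed

\subsection{Proof of Lemma \ref{lemma:max}}
Consider the polynomial $u=\sum_\ell\sqrt{w_\ell}\,f_\ell$ on all of $\RR^{n+1}$. It is harmonic and equals $f$ on $S^n$. Let $B\subset\RR^{n+1}$ be the Euclidean ball with center $e_0$ and radius $2r$. It contains the ball of radius $r$ around any point of $\pd D$, so the mean value property and the Cauchy--Schwarz inequality give
\[
\max_{\pd D}f^2\le\frac{2^{n+1}}{|B|}\int_Bu(y)^2\,dy .
\]
For $y\in B$, the independence and homogeneity of the $f_\ell$ give
\[
\EE u(y)^2=\avg{\|y\|^{2\ell}}\le\avg{(1+2r)^{2\ell}}\le\avg{e^{4r\ell}}.
\]
The lemma follows by integrating over $B$.\qed

\subsection{Proof of Theorem \ref{thm:lower}}
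We have $\max|g|\le2\max_{\pd D}|f|$. By Lemma~\ref{lemma:max}, \eqref{moments} and Markov's inequality, there is a constant $M$ such that $\PP\{\max|g|\le M\}\ge\frac12$ for all $d$. Since $f=b+g$ on $\pd D$, Lemma~\ref{lemma:pair} gives
\begin{equation}\label{local}
\PP\{f(e_0)>0\text{ and }f|_{\pd D}<0\}\ \ge\ \tfrac12\,\PP\{a>0\text{ and }b<-M\},
\end{equation}
and shows that the right side has a positive limit.

On the event on the left, the zero set of $f$ meets $D$ and misses $\pd D$, so it has a component inside $D$. By invariance, \eqref{local} applies to every disk of radius $r$. An open hemisphere embeds in $\RP^n$, and it contains $\Theta(r^{-n})=\Theta(d^{\lambda n})$ pairwise disjoint closed disks of radius $r$. Components inside different disks are different components of $X$. Summing \eqref{local} over the disks proves the theorem.\qed

\section{Slice sampling}\label{sec:slice}

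\begin{prop}\label{prop:slice}
For every invariant ensemble, $\EE b_0(X\cap\RP^1)=\delta$.
\end{prop}

\begin{proof}
At each point of a great circle, the value of $f$ and its derivative along the circle are independent, with variances $1$ and $\delta^2$, by Lemma~\ref{lemma:gradient} and invariance. By \eqref{KR}, the expected number of zeros on the circle is
\[
2\pi\cdot\frac1{\sqrt{2\pi}}\cdot\delta\sqrt{\frac2\pi}=2\delta .
\]
The circle covers $\RP^1$ twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems~\ref{thm:upper} and~\ref{thm:lower}, Proposition~\ref{prop:slice} and \eqref{moments} give \eqref{ord}. This proves the theorem for all but finitely many $d$. Consider one of the remaining degrees. If $\delta=0$, then $w_0=1$, so $f$ is almost surely a nonzero constant on $S^n$ and all three terms vanish. If $\delta>0$, then $X$ is nonempty with positive probability by Proposition~\ref{prop:slice}, and $\EE b_0(X)$ is finite by Theorem~\ref{thm:upper}. The ratio $\EE b_0(X)/\delta^n$ is then positive and finite, so it suffices to adjust $c$ and $C$.
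\end{proof}

\section{Comparison with \cite{FLL} and \cite{NS16}}

In \cite{FLL} the barrier is a sum of zonal harmonics over a window of frequencies adapted to $\psi$. The radius is tuned to the first minimum of a Bessel function, and the sign on the boundary is checked with Szeg\H{o}'s asymptotics for Jacobi polynomials. Lemma~\ref{lemma:pair} replaces this construction. It needs no information on the sign of $z$, only that $z$ is not constant.

The maximum of $|f|$ on $\pd D$ is estimated in \cite{FLL} by a second expansion in harmonics on $\pd D$, bounds for Gegenbauer polynomials and the summation of a series. Lemma~\ref{lemma:max} replaces these steps. Finally, the upper bound there relies on a formula from \cite{Fyodorov} for the number of minima in terms of the largest eigenvalue of a GOE matrix. This precision is not needed for Theorem~\ref{main}.

A second route to \eqref{ord} is the general theory of Nazarov and Sodin \cite{NS16}, whose relation to coherent families is discussed in \cite[Section 6]{FLL}. It proves more, namely that $d^{-\lambda n}\EE b_0(X)$ converges. It passes through a stationary limit field on $\RR^n$ and an ergodic theorem, and the limit is shown to be positive by producing a barrier for that field.

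For the order of growth alone one can omit the ergodic theorem and use convergence in law of the rescaled fields, as A.~Lerario and M.~Stecconi do for Kostlan polynomials \cite{LS1,LS2}. One must then prove convergence of the whole covariance kernel, obtain tightness in a space of functions, describe the support of the limit, and find in it a function with a stable compact nodal component. In Section~\ref{sec:lower} the limit is taken in $\RR^2$, where all of this reduces to the positivity of one determinant.

\section{Examples}

\begin{example}[Kostlan ensemble]
Here $\EE\{f(x)f(y)\}=(x\cdot y)^d$, $\lambda=\frac12$ and $\delta=\sqrt d$ (see \cite{FLL,EK}). The covariance of $(a,b)$ can be computed directly:
\begin{gather*}
\EE\{ab\}=\cos^dr\longrightarrow e^{-1/2},\\
\EE b^2=\int_{S^{n-1}}(\cos^2r+\omega_1\sin^2r)^d\,d\omega\longrightarrow e^{-1}\int_{S^{n-1}}e^{\omega_1}\,d\omega .
\end{gather*}
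The limiting determinant is $e^{-1}\big(\int e^{\omega_1}d\omega-1\big)$, which is positive by Jensen's inequality. Note that $a$ and $b$ are positively correlated. They have opposite signs with positive probability simply because they are not proportional.
\end{example}

\begin{example}[real Fubini--Study ensemble]
All the weights $p_d(\ell)$ are equal, $\lambda=1$, and $\nu$ has density $nt^{n-1}$ on $(0,1)$. Lemma~\ref{lemma:rescaling} gives $\delta\sim d/\sqrt{n+2}$, and Theorem~\ref{main} gives the estimate $\EE b_0(X)=\Theta(d^n)$ of \cite{LL}.
\end{example}

\begin{example}[Random spherical harmonics]
The family with $p_d(d)=1$ is not coherent, and the pair $(a,b)$ degenerates: $b=z_d(d)\,a$. The function $z(t)$ is a positive multiple of $t^{1-n/2}J_{n/2-1}(t)$, so it is negative at some $t_0>0$. If we take the radius $r=t_0/d$, then $z_d(d)\to z(t_0)<0$, and the bound of Lemma~\ref{lemma:max} is $2^{n+1}e^{4t_0}$. The right side of \eqref{local} again has a positive limit, and together with Theorem~\ref{thm:upper} this gives $\EE b_0(X)=\Theta(d^n)$. In this case the argument reduces to that of \cite{NS09}, with $Z_d$ as the barrier.
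\end{example}

\end{document}
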